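\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\e}{\mathbf{e}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\title[Tight extensions of AC maps]{Tight extensions of Aleksandrov-Clark maps for Drury-Arveson space}
\author{Claude}
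\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a contractive multiplier of vector-valued Drury-Arveson space, the role of the Aleksandrov-Clark measure is played by a completely positive map on a symmetrized subsystem of the Cuntz-Toeplitz operator system. Jury and Martin proved that every such map has exactly one `tight' extension to the whole system.

We give a short proof of their theorem. Take any extension, and multiply its Stinespring row isometry by one Blaschke-Potapov factor. The result is tight because evaluation at the origin is multiplicative. We then recover their description of all extensions and, with a correction for infinite dimensional coefficient spaces, their characterizations of quasi-extremity.
\end{abstract}

\maketitle

\noindent\emph{Key words and phrases}: Drury-Arveson space, Aleksandrov-Clark measures, non-commutative disk algebra, row isometries, completely positive extensions.

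\smallskip
\noindent\emph{Mathematics Subject Classification}: 46L07, 47A20, 47B32, 46E22.

\section{Introduction}

Drury-Arveson space $H^2_d$ is the Hilbert space of analytic functions on the unit ball $\B^d\subset\C^d$ with reproducing kernel $(1-zw^*)^{-1}$, where $zw^*=\sum_j z_j\overline{w_j}$. Fix a Hilbert space $\cH$ of any dimension. Our inner products are linear in the second variable, and $\bigvee$ is closed linear span. A function $b:\B^d\to\cL(\cH)$ is in the \emph{Schur class} if it is a contractive multiplier of $H^2_d\otimes\cH$, that is, if
\[
k^b(z,w)=\frac{I-b(z)b(w)^*}{1-zw^*}
\]
is a positive kernel. The Hilbert space with this kernel is the de Branges-Rovnyak space $K(b)$. As in \cite{JM}, we consider those $b$ with $\|b(z)\|<1$ for all $z$, and we put $H_b=(I-b)^{-1}(I+b)$.

\subsection{Clark theory in one variable}

When $d=1$ and $\cH=\C$, the function $H_b$ is, up to an imaginary constant, the Herglotz integral of a positive measure $\mu_b$ on the circle $\T$. This is the Aleksandrov-Clark (AC) measure of $b$. Clark's theory \cite{Clark,Sarason} identifies $K(b)$ with the closure of the polynomials in $L^2(\mu_b)$. Much of it turns on whether the polynomials vanishing at $0$ are already dense in that closure, which happens exactly when $b$ is an extreme point of the Schur class.

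\subsection{Several variables}

Let $F^2_d$ be the full Fock space, with orthonormal basis $\{\xi_\alpha\}$ indexed by the words in the letters $1,\dots,d$, and let $L_j\xi_\alpha=\xi_{j\alpha}$. The tuple $L$ is a \emph{row isometry}: $L_i^*L_j=\delta_{ij}I$. For a $d$-tuple of operators $T$ and a word $\alpha=i_1\cdots i_k$, write $T^\alpha=T_{i_1}\cdots T_{i_k}$, with $T^\emptyset=I$. For a multi-index $\n$, let $T^\n$ be the sum of the $T^\alpha$ over all words in which each letter $j$ occurs $n_j$ times. Put
\[
\cA=\bigvee_\alpha L^\alpha,\qquad \cS=\bigvee_\n L^\n .
\]
The norm-closed operator systems that they span are written $\cA+\cA^*$ (the \emph{Cuntz-Toeplitz operator system}) and $\cS+\cS^*$. Let $CP(\cS,\cH)$ be the set of completely positive (CP) maps $\mu:\cS+\cS^*\to\cL(\cH)$. An \emph{extension} of $\mu$ will always mean a CP extension to $\cA+\cA^*$.

The AC measure is now replaced by the \emph{AC map} $\mu_b\in CP(\cS,\cH)$, which is determined by
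\begin{equation}\label{herglotz}
H_b(z)=\mu_b\big((I+zL^*)(I-zL^*)^{-1}\big)+i\operatorname{Im}H_b(0),\qquad zL^*=\textstyle\sum_j z_jL_j^*;
\end{equation}
see \cite{MP,Jury,JM}. Since $\cS$ is not an algebra when $d>1$, one has to extend $\mu$ before one can multiply by the variables. For an extension $\phi$, let $Q^2(\phi)$ be the Hilbert space obtained from $\cA\otimes\cH$ and the form
\[
\langle a\otimes h,c\otimes g\rangle=\langle h,\phi(a^*c)g\rangle .
\]
(The relations $L_i^*L_j=\delta_{ij}I$ put $a^*c$ in $\cA+\cA^*$.) Left multiplication by $L$ is a row isometry $\pi_\phi(L)$ on this space. Set
\[
P^2_0(\phi)=\bigvee_{\n\neq0}L^\n\otimes\cH\ \subset\ Q^2_0(\phi)=\bigvee_{\alpha\neq\emptyset}L^\alpha\otimes\cH .
\]

\begin{defn}[{\cite[Definition 3.2]{Jury}}]\label{tightdef}
Let $T$ be the restriction of $\pi_\phi(L)$ to $Q^2_0(\phi)$, and let $S$ be its compression to $P^2_0(\phi)$. The extension $\phi$ is \emph{tight} if $T$ dilates $S$: for every word $\alpha$, the compression of $T^\alpha$ to $P^2_0(\phi)$ is $S^\alpha$.
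\end{defn}

In \cite{Jury} a dilation is required to satisfy $P_0T_j=S_jP_0$, where $P_0$ projects onto $P^2_0(\phi)$. This is the same condition. Indeed, Definition \ref{tightdef} gives that identity on the vectors $T^\alpha x$ with $x\in P^2_0(\phi)$, and these span $Q^2_0(\phi)$.

In the scalar case, Jury proved that there is at most one tight extension and asked whether there always is one \cite[Theorem 3.5, Question 3.6]{Jury}. The answer is the main theorem of \cite{JM}.

\begin{thm}[Jury and Martin]\label{main}
Every $\mu\in CP(\cS,\cH)$, and in particular every AC map, has exactly one tight extension.
\end{thm}

The existence proof in \cite{JM} passes from $\mu$ to $b$ and builds a partial isometry $V^b$ on a reproducing kernel space attached to $H_b$. It develops the contractive extensions of $V^b$, takes the minimal isometric dilation \cite{PopDil}, and returns to $Q^2$ by an extended Cauchy transform. Tightness then comes from a lemma on commuting projections and a semi-invariance computation. The later papers \cite{JMext,MR} work with the same $V^b$, and \cite{JMfree} relates extensions to free lifts of $b$. We know of no other existence proof in the literature.

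Our proof needs none of these steps. We start from an arbitrary extension, supplied by Arveson's theorem, and correct it by an explicit formula. Tightness can then be read off from the definition.

\subsection{Outline}

The whole proof of Theorem \ref{main} is in Subsections \ref{prelim} and \ref{tight}. The rest of Section \ref{extensions} describes all extensions and decides when there is only one. Section \ref{gleason} translates these results into function theory and derives the characterizations of quasi-extremity. Section \ref{examples} gives two examples.

\subsection{Row isometries and realizations}\label{prelim}

We use two textbook facts.
\begin{itemize}
\item[(A)] (Arveson and Stinespring; see \cite[Theorems 7.5 and 4.1]{Paulsen}.) A CP map from an operator system in a unital $C^*$-algebra into $\cL(\cH)$ has the form $J^*\pi(\cdot)J$. Here $\pi$ is a unital $*$-representation of the algebra on a Hilbert space $\cK$, and $J:\cH\to\cK$ is bounded.
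\item[(B)] (Universality of the Cuntz-Toeplitz algebra \cite{Cuntz,PopDisk}.) For every row isometry $R=(R_1,\dots,R_d)$ there is a unital $*$-representation $\pi_R$ of $C^*(L)$ with $\pi_R(L_j)=R_j$.
\end{itemize}

A \emph{realization} of $\mu\in CP(\cS,\cH)$ is a row isometry $R$ on a Hilbert space $\cK$, together with a bounded $J:\cH\to\cK$, such that $\mu(L^\n)=J^*R^\n J$ for all $\n$. By (B), it \emph{induces} the extension $\phi=J^*\pi_R(\cdot)J$ of $\mu$. By (A), realizations exist and every extension is induced by one. Given a realization, put
\[
J_\n=R^\n J,\qquad P^2=\bigvee_\n J_\n\cH,\qquad P^2_0=\bigvee_{\n\neq0}J_\n\cH ,
\]
and let $P_0$ be the projection of $\cK$ onto $P^2_0$. Sorting words by their first letter gives
\begin{equation}\label{rec}
J_\n=\sum_{j=1}^d R_jJ_{\n-\e_j}\qquad(\n\neq0).
\end{equation}
Here $\e_j$ is the $j$th unit multi-index, and $J_\m=0$ if $\m$ has a negative entry.

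The map $a\otimes h\mapsto\pi_R(a)Jh$ embeds $Q^2(\phi)$ isometrically in $\cK$. It intertwines $\pi_\phi(L)$ with $R$ and carries $P^2_0(\phi)$ onto $P^2_0$. So Definition \ref{tightdef} reads
\begin{equation}\label{mult}
\phi\text{ is tight}\iff \alpha\mapsto P_0R^\alpha|_{P^2_0}\ \text{ is multiplicative.}
\end{equation}

\section{Completely positive extensions}\label{extensions}

Throughout this section $\mu\in CP(\cS,\cH)$ is fixed.

\subsection{The tight extension}\label{tight}

\begin{prop}[Existence]\label{exist}
Let $(R,J)$ be any realization of $\mu$, and write $P_0R=(P_0R_1,\dots,P_0R_d)$. Then $\mu$ has a tight extension $\nu$, given by
\begin{equation}\label{formula}
\nu(L^\alpha)=J^*(P_0R)^\alpha J .
\end{equation}
\end{prop}

\begin{proof}
Regard $\cK$ as the space of constants in the $\cK$-valued Hardy space $H^2(\cK)$ of the unit disk. With $P_0^\perp=I-P_0$, define
\begin{equation}\label{W}
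(W_jf)(\zeta)=(P_0+\zeta P_0^\perp)R_jf(\zeta),\qquad f\in H^2(\cK).
\end{equation}
The factor $P_0+\zeta P_0^\perp$ is unitary for $|\zeta|=1$, so $W$ is a row isometry. This factor also fixes the range of $J_\n$ for $\n\neq0$. Hence $W^\n J=J_\n$ for all $\n$, by induction on the degree:
\[
W^\n J=\sum_jW_jW^{\n-\e_j}J=(P_0+\zeta P_0^\perp)\sum_jR_jJ_{\n-\e_j}=J_\n .
\]
So $(W,J)$ is again a realization of $\mu$, with the same space $P^2_0$. Let $\nu$ be the extension that it induces.

The projection of $H^2(\cK)$ onto $\cK$ is evaluation at $0$, and \eqref{W} gives
\begin{equation}\label{eval}
(W^\alpha f)(0)=(P_0R)^\alpha f(0).
\end{equation}
This proves \eqref{formula}. Since each $P_0R_j$ maps into $P^2_0$, it also shows that the compression of $W^\alpha$ to $P^2_0$ is $(P_0R|_{P^2_0})^\alpha$. That is multiplicative in $\alpha$, so $\nu$ is tight.
\end{proof}

We claim no novelty for uniqueness, which goes back to \cite{Jury}, and include a proof to keep the paper self-contained. Given a realization, let $V_j=P_0R_j|_{P^2}$.

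\begin{lemma}\label{canonical}
The spaces $P^2$ of any two realizations of $\mu$ are identified by a unitary which matches the operators $J_\n$ and $V_j$.
\end{lemma}

\begin{proof}
We have $J_0^*J_\n=\mu(L^\n)$. For $\m,\n\neq0$, \eqref{rec} gives $J_\m^*J_\n=\sum_jJ_{\m-\e_j}^*J_{\n-\e_j}$. By induction $\mu$ determines every $J_\m^*J_\n$, which yields the unitary. By \eqref{rec} again,
\begin{equation}\label{Vstar}
V_j^*J_\n=R_j^*J_\n=J_{\n-\e_j}\quad(\n\neq0),\qquad V_j^*=0\ \text{ on }P^2\ominus P^2_0 ,
\end{equation}
and these relations determine $V_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Existence is Proposition \ref{exist}. Let $\phi$ be any tight extension, induced by $(R,J)$. Each $J_{\e_j}=R_jJ$ has range in $P^2_0$, so $R_1^*R_1=I$ and \eqref{mult} give
\[
\phi(L^\alpha L_j)=J_{\e_1}^*R_1R^\alpha J_{\e_j}=J_{\e_1}^*V_1V^\alpha J_{\e_j}.
\]
By Lemma \ref{canonical}, the right side depends only on $\mu$. So does $\phi(I)=\mu(I)$, and these values determine $\phi$.
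\end{proof}

\begin{remark}
For each fixed $\zeta\in\T$, the induction in Proposition \ref{exist} shows that $((P_0+\zeta P_0^\perp)R,J)$ realizes $\mu$. Call the induced extension $\phi_\zeta$. Then $\phi_\zeta(L^\alpha)$ is a polynomial in $\zeta$ with constant term $\nu(L^\alpha)$, so
\[
\nu=\frac1{2\pi}\int_0^{2\pi}\phi_{e^{it}}\,dt .
\]
Thus every extension lies on a circle of extensions whose average is the tight one. This is in the spirit of Aleksandrov's disintegration theorem \cite[Chapter 9]{CMR}. The Blaschke-Potapov factor $P_0+\zeta P_0^\perp$ is itself a classical device; it appears, for instance, in the model for commuting isometries in \cite{BCL}.
\end{remark}

\subsection{All extensions}

From now on we regard $P^2$, $J_\n$ and $V$ as attached to $\mu$, so that \eqref{formula} becomes $\nu(L^\alpha)=J^*V^\alpha J$. View $V$ as a row operator $P^2\otimes\C^d\to P^2$. Since $R^*$ is isometric on $P^2_0\subset\Ran R$, \eqref{Vstar} shows that $V$ is a partial isometry with final space $P^2_0$. Its initial space is spanned by the columns $(J_{\n-\e_j}h)_{j=1}^d$ with $\n\neq0$, and it sends such a column to $J_\n h$.

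A row isometry $D$ on a space containing $P^2$ \emph{extends} $V$ if it agrees with $V$ on this initial space. It is \emph{cyclic} if the vectors $D^\alpha Jh$ span the space. Two such row isometries are \emph{equivalent} if they are intertwined by a unitary fixing $P^2$ pointwise.

\begin{cor}[Jury and Martin]\label{all}
The formula $\phi_D(L^\alpha)=J^*D^\alpha J$ gives a bijection from the equivalence classes of cyclic row isometries extending $V$ onto the extensions of $\mu$.
\end{cor}

\begin{proof}
A row isometry $D$ extends $V$ exactly when $\sum_jD_jJ_{\n-\e_j}=J_\n$ for all $\n\neq0$, that is, when $D^\n J=J_\n$ for all $\n$. By Lemma \ref{canonical}, the row isometries extending $V$ are therefore just the realizations of $\mu$. Restricting a realization to $\bigvee_\alpha D^\alpha J\cH$ does not change the induced extension, so every extension comes from a cyclic $D$. Equivalent row isometries clearly induce the same extension. Conversely, two cyclic ones inducing $\phi$ are both identified with $\pi_\phi(L)$ by $D^\alpha Jh\leftrightarrow L^\alpha\otimes h$, and the resulting unitary fixes each $J_\n h$.
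\end{proof}

We will twice use the following observation. An isometry from a subspace of $\cK_0\otimes\C^d$ into $\cK_0$ extends to a row isometry on a larger space $\cK_0\oplus\cK_1$. It suffices to take $\cK_1$ of large enough infinite dimension, and to map the orthogonal complement of the domain in $(\cK_0\oplus\cK_1)\otimes\C^d$ isometrically into $\cK_1$.

\begin{prop}\label{unique}
The map $\mu$ has only one extension if and only if $V$ is an isometry or a co-isometry.
\end{prop}

\begin{proof}
Let $(R,J)$ be any realization. If $V$ is an isometry, then $\|P_0R_jx\|=\|R_jx\|$ for $x\in P^2$, so $R_j|_{P^2}=V_j$. If $V$ is a co-isometry, then $P^2=P^2_0$, so $R_j^*|_{P^2}=V_j^*$ by \eqref{Vstar}. In both cases $J^*R^\alpha J=J^*V^\alpha J$, and $\nu$ is the only extension.

Otherwise there are unit vectors $u\in\Ker V$ and $x\in P^2\ominus P^2_0$. By the observation above, some row isometry $D$ extends $V$ and has $Du=x$. The compression of a realization to $P^2$ is determined by the induced extension, since $J_\m^*R_jJ_\n=\phi((L^\m)^*L_jL^\n)$. For $\phi_D$ this compression sends $u$ to $x$. For $\nu$ it is $V$, by \eqref{eval}, and sends $u$ to $0$. Hence $\phi_D\neq\nu$.
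\end{proof}

\subsection{Quasi-extremity}

Following \cite{Jury,JM}, call $\mu$ \emph{quasi-extreme} if $P^2_0=P^2$, that is, if $V$ is a co-isometry. The next lemma follows from a result that \cite{JM} proves with Gleason solutions, Clark perturbations and the Calkin algebra. A dimension count is enough.

\begin{lemma}\label{count}
If $d>1$, $\dim\cH<\infty$ and $\mu$ is not quasi-extreme, then $\Ker V\neq\{0\}$.
\end{lemma}

\begin{proof}
Suppose that $V$ is a row isometry, and let $x\in P^2\ominus P^2_0$ be a unit vector. The $d^k$ vectors $V^\alpha x$ with $\alpha$ of length $k$ are orthonormal. If $\n$ has degree greater than $k$, then $(V^\alpha)^*J_\n$ has range in $P^2_0$ by \eqref{Vstar}, so $V^\alpha x\perp J_\n\cH$. These spaces $J_\n\cH$ span a subspace of $P^2$ of codimension at most $\binom{k+d}{d}\dim\cH$. Hence $d^k\le\binom{k+d}{d}\dim\cH$, which is false for large $k$.
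\end{proof}

\section{The Herglotz space and the Gleason problem}\label{gleason}

We now return to $b$. Let $\sL(b)$ be the \emph{Herglotz space}, with reproducing kernel
\begin{equation}\label{kernel}
K^b(z,w)=\frac{H_b(z)+H_b(w)^*}{2(1-zw^*)}=(I-b(z))^{-1}k^b(z,w)(I-b(w)^*)^{-1}.
\end{equation}
Write $K_w$ and $k_w$ for the adjoints of evaluation at $w$ on $\sL(b)$ and $K(b)$, and $w^*x$ for the column $(\overline{w_j}x)_{j=1}^d$. By \eqref{kernel}, multiplication by $(I-b)^{-1}$ is a unitary $U:K(b)\to\sL(b)$ with $Uk_w=K_w(I-b(w)^*)$. We let $U$ act entrywise on columns.

The usual proof of \eqref{herglotz}, as in \cite{MP,Jury}, supplies a realization. By \eqref{kernel},
\[
(K_z-K_0)^*(K_w-K_0)=zw^*K^b(z,w).
\]
So $w^*K_wh\mapsto(K_w-K_0)h$ extends to a row isometry $R$ on a space containing $\sL(b)$. Then $K_w=(I-Rw^*)^{-1}K_0=\sum_\n\overline{w}^{\,\n}R^\n K_0$, and
\[
H_b(z)-i\operatorname{Im}H_b(0)=2K^b(z,0)-K^b(0,0)=K_0^*(I+zR^*)(I-zR^*)^{-1}K_0 .
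\]
Thus $\mu_b$ exists and is realized by $(R,K_0)$. In this realization
\[
P^2=\sL(b),\qquad P^2_0=\bigvee_w(K_w-K_0)\cH,\qquad V^*(K_w-K_0)=w^*K_w .
\]
So $V$ is the partial isometry $V^b$ of \cite{JM}, and \eqref{formula} is their formula $\nu_b(L^\alpha)=K_0^*V^\alpha K_0$.

\subsection{Gleason solutions}

A \emph{Gleason solution for $b$} is a bounded operator $B:\cH\to K(b)\otimes\C^d$ with $(z^*k_z)^*B=b(z)-b(0)$ for all $z$. A \emph{Gleason solution for $K(b)$} is a bounded operator $X:K(b)\otimes\C^d\to K(b)$ with $(z^*k_z)^*X^*=(k_z-k_0)^*$ for all $z$. They are \emph{contractive} if
\[
B^*B\le I-b(0)^*b(0),\qquad\text{respectively}\qquad XX^*\le I-k_0k_0^*,
\]
and \emph{extremal} if equality holds. Let $N=U^*\Ker V$, the orthogonal complement of $\bigvee_z z^*k_z\cH$. The solutions in the next lemma are the minimal ones of \cite{JM}; the scalar form of \eqref{defect} is in \cite{JMext}.

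\begin{lemma}\label{minimal}
There are Gleason solutions $B_0$ and $X_0$ such that $B_0$ and $X_0^*$ have range in $N^\perp$, and whose defects
\[
\Delta=I-b(0)^*b(0)-B_0^*B_0,\qquad \Delta'=I-k_0k_0^*-X_0X_0^*
\]
are positive semidefinite and satisfy
\begin{equation}\label{defect}
k_z^*\Delta'k_w=b(z)\Delta b(w)^* .
\end{equation}
Moreover, $\Delta=0$ if and only if $\mu_b$ is quasi-extreme.
\end{lemma}

\begin{proof}
Put $B_0=U^*V^*K_0(I-b(0))$, which has range in $N^\perp$. Since $H_b=2(I-b)^{-1}-I$, we have
\[
(z^*k_z)^*B_0=(I-b(z))\big(K^b(z,0)-K^b(0,0)\big)(I-b(0))=b(z)-b(0)
\]
and $(I-b(0))^*K^b(0,0)(I-b(0))=I-b(0)^*b(0)$. As $VV^*$ is the projection onto $P^2_0$,
\[
\Delta=(I-b(0))^*K_0^*P_0^\perp K_0(I-b(0))\ge0 .
\]
This vanishes exactly when $K_0\cH\subset P^2_0$, that is, when $P^2=P^2_0$.

Next put $G_w=w^*k_w-B_0b(w)^*$, which also has range in $N^\perp$. Expanding, and using $zw^*k^b(z,w)=k^b(z,w)-I+b(z)b(w)^*$, we find
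\begin{align*}
(z^*k_z)^*G_w&=k^b(z,w)-k^b(0,w),\\
G_z^*G_w&=k^b(z,w)-k^b(z,0)k^b(0,w)-b(z)\Delta b(w)^* .
\end{align*}
Both kernels subtracted in the second line are positive. So $X_0^*k_w=G_w$ defines a contraction, \eqref{defect} holds, and $\Delta'\ge0$. The first line says that $X_0$ is a Gleason solution.
\end{proof}

The Gleason equations prescribe exactly the $N^\perp$-components of $B$ and $X^*$. So the contractive solutions are
\begin{equation}\label{param}
B=B_0+Y\ \text{ with }\ Y^*Y\le\Delta,\qquad X^*=X_0^*+Z\ \text{ with }\ Z^*Z\le\Delta',
\end{equation}
where $Y$ and $Z$ have range in $N$.

\subsection{Summary}

The conditions below are numbered as in the summary theorem of \cite{JM}.

\begin{thm}\label{summary}
Consider the following conditions on $b$.
\begin{enumerate}
\item $\mu_b$ is quasi-extreme.
\item $V$ is a co-isometry; equivalently, $0$ is the only constant function in $\sL(b)$.
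\item For the tight extension $\nu$, the row isometry $\pi_\nu(L)$ maps onto $Q^2(\nu)$.
\item $\mu_b$ has only one extension.
\item If $h\in\cH$ and $bh\in K(b)$, then $h=0$.
\item $b$ has only one contractive Gleason solution, and it is extremal.
\item $K(b)$ has only one contractive Gleason solution, and $\bigcap_z\Ker b(z)=\{0\}$.
\end{enumerate}
Conditions $(1)$, $(2)$, $(3)$, $(5)$ and $(6)$ are equivalent. They imply $(4)$, and they hold if and only if $(7)$ holds with an extremal solution. All seven conditions are equivalent if $\Ker V\neq\{0\}$, and also if $d>1$ and $\dim\cH<\infty$.
\end{thm}

\begin{proof}
$(1)\Leftrightarrow(2)$. The final space of $V$ is $P^2_0=\bigvee_w(K_w-K_0)\cH$. A function in $\sL(b)$ is orthogonal to this space exactly when it is constant.

$(1)\Leftrightarrow(3)$. Work in the realization $(W,J)$ of \eqref{W}. If $P^2=P^2_0$, then the range $Q^2_0(\nu)$ of $\pi_\nu(L)$ contains $J\cH$, and so equals $Q^2(\nu)$. Conversely, $(3)$ gives $P^2\subset\Ran W$, and every constant in $\Ran W$ lies in $P^2_0$ by \eqref{eval}.

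$(2)\Leftrightarrow(5)$. A constant $g$ lies in $\sL(b)$ if and only if $(I-b)g\in K(b)$. This holds if and only if $K(b)$ contains $k_0g-(I-b)g=b\,(I-b(0)^*)g$, and $I-b(0)^*$ is invertible.

$(1)\Leftrightarrow(6)$. By Lemma \ref{minimal} and \eqref{param}, both say that $\Delta=0$.

Assume $(1)$. Then $(4)$ holds by Proposition \ref{unique}, and $(5)$ gives $\bigcap_z\Ker b(z)=\{0\}$. Also $\Delta'=0$ by \eqref{defect}, so $X_0$ is the only contractive solution and is extremal. Conversely, under $(7)$ the ranges of the $b(w)^*$ span $\cH$, so by \eqref{defect} $\Delta'=0$ forces $\Delta=0$.

Finally, suppose that $(1)$ fails. Under either of the last two hypotheses $\Ker V\neq\{0\}$, by Lemma \ref{count}. So $(4)$ fails by Proposition \ref{unique}. If $(7)$ held, we would have $\Delta'\neq0$ and $N\neq\{0\}$. A non-zero $Z$ of rank one in \eqref{param} would then give a second contractive solution, a contradiction.
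\end{proof}

\section{Examples}\label{examples}

The extension supplied by (A) need not be tight, even for $b=0$.

\begin{eg}
Let $d=2$, $\cH=\C$, $R=L$ and $J1=(\xi_\emptyset+\xi_{12}-\xi_{21})/\sqrt3$. The induced state has $\phi(L_1L_2)=-\phi(L_2L_1)=1/3$, and it vanishes on every other non-empty word. So $\phi(L^\n)=0$ for $\n\neq0$, and $\phi$ extends the AC map of $b=0$. Here $J1\perp P^2_0$, and \eqref{formula} gives $\nu(L^\alpha)=0$ for all $\alpha\neq\emptyset$. The tight extension is therefore the vacuum state, and $\phi$ is not tight.
\end{eg}

The last assertion of Theorem \ref{summary} does not extend to all $\cH$.

\begin{eg}
Let $\cH=F^2_d$ and $b(z)=(3I+zL^*)^{-1}(I+3zL^*)$. Then
\[
I-b(z)b(w)^*=8(1-zw^*)(3I+zL^*)^{-1}(3I+Lw^*)^{-1},
\]
so $b$ is in the Schur class and $\|b(z)\|<1$. We have $H_b(z)=2(I+zL^*)(I-zL^*)^{-1}$, so $\mu_b$ is realized by $(L,\sqrt2\,I)$. Hence $P^2=F^2_d$, $P^2_0=\xi_\emptyset^\perp$ and $V=L$. This is an isometry but not a co-isometry. So $(1)$ fails, while $(4)$ holds by Proposition \ref{unique}. Condition $(7)$ holds as well, since $N=\{0\}$ and $b(0)=I/3$.
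\end{eg}

The arXiv version of \cite{JM} states $(4)\Rightarrow(1)$ for $d>1$ and every separable $\cH$. Its proof uses $\Ker V^b\neq\{0\}$, which is established there for finite dimensional $\cH$ and only announced in general. The example shows that both statements can fail in infinite dimensions. Theorem \ref{main} and Corollary \ref{all} hold for every $\cH$.

\begin{thebibliography}{99}

\bibitem{JM} M.T. Jury and R.T.W. Martin. Aleksandrov-Clark theory for Drury-Arveson space. arXiv:1608.04325, 2016.

\bibitem{Clark} D.N. Clark. One dimensional perturbations of restricted shifts. \emph{J. Anal. Math.}, 25:169--191, 1972.

\bibitem{Sarason} D. Sarason. \emph{Sub-Hardy Hilbert spaces in the unit disk}. Wiley, 1994.

\bibitem{MP} J.E. McCarthy and M. Putinar. Positivity aspects of the Fantappi\`e transform. \emph{J. Anal. Math.}, 97:57--82, 2005.

\bibitem{Jury} M.T. Jury. Clark theory in the Drury-Arveson space. \emph{J. Funct. Anal.}, 266:3855--3893, 2014.

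\bibitem{PopDil} G. Popescu. Isometric dilations for infinite sequences of noncommuting operators. \emph{Trans. Amer. Math. Soc.}, 316:523--536, 1989.

\bibitem{JMext} M.T. Jury and R.T.W. Martin. Extremal multipliers of the Drury-Arveson space. \emph{Proc. Amer. Math. Soc.}, 146:4293--4306, 2018.

\bibitem{MR} R.T.W. Martin and A. Ramanantoanina. A Gleason solution model for row contractions. arXiv:1612.07972, 2016.

\bibitem{JMfree} M.T. Jury and R.T.W. Martin. Non-commutative Clark measures for the free and abelian Toeplitz algebras. arXiv:1703.02034, 2017.

\bibitem{Paulsen} V. Paulsen. \emph{Completely bounded maps and operator algebras}. Cambridge University Press, 2002.

\bibitem{Cuntz} J. Cuntz. Simple $C^*$-algebras generated by isometries. \emph{Comm. Math. Phys.}, 57:173--185, 1977.

\bibitem{PopDisk} G. Popescu. Non-commutative disc algebras and their representations. \emph{Proc. Amer. Math. Soc.}, 124:2137--2148, 1996.

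\bibitem{CMR} J.A. Cima, A.L. Matheson, and W.T. Ross. \emph{The Cauchy transform}. Amer. Math. Soc., 2006.

\bibitem{BCL} C.A. Berger, L.A. Coburn, and A. Lebow. Representation and index theory for $C^*$-algebras generated by commuting isometries. \emph{J. Funct. Anal.}, 27:51--99, 1978.

\end{thebibliography}

\end{document}
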